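\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ho}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Sharp H\"older Regularity of the Escape Rate for Small and Large Holes in Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demers and Wright proved that the escape rate is H\"older continuous along families of small holes that are respected by a uniform family of Young towers. We prove H\"older continuity from a single tower, unrelated to the holes, and replace smallness by an explicit bound on the escape rate. Both this bound and our exponent are optimal for systems with a tower model. For Anosov diffeomorphisms we treat piecewise smooth holes without size or transversality assumptions. On surfaces, the escape rate is H\"older continuous whenever the survivor set has no equilibrium state of zero entropy. Examples show that the exponent cannot be raised and that the exception is needed.
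\end{abstract}

Let $f$ be a map of a Riemannian manifold $M$, and let $H\subset M$ be a Borel set, the \emph{hole}. The points that survive until time $n$ form the set $M^n=M^n(H)=\bigcap_{i=0}^n f^{-i}(M\setminus H)$. Given a reference measure $\nu$, put
\[
\underline\rho(H)=\liminf_{n\to\infty}\tfrac1n\log\nu(M^n),\qquad
\overline\rho(H)=\limsup_{n\to\infty}\tfrac1n\log\nu(M^n).
\]
If these agree, we write $\rho(H)$ for their value and call $-\rho(H)$ the \emph{escape rate}.

The main theorem of Demers and Wright \cite[Theorem 1]{DW} concerns holes $H_t$ that shrink to a null set as $t\to0$. It assumes that each pair of holes is respected by a mixing Young tower, with uniform constants. It concludes that $t\mapsto\rho(H_t)$ is H\"older continuous on some interval $[0,\delta]$. This leaves two questions.

\begin{enumerate}
\item {\bf What is the best H\"older exponent?}
\item {\bf How large can the hole become before H\"older continuity is lost?}
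\end{enumerate}

For small holes, H\"older continuity is also known for piecewise hyperbolic surface maps \cite{DL} and dispersing billiards \cite{D}, by the perturbation theory of \cite{KL}. Canestrari \cite{C} recently proved that the conditionally invariant measure of a billiard is differentiable at hole size zero. For large holes in Anosov systems, there is the theory of Markov holes \cite{CM} and there are the pressure bounds of \cite[Theorem 2]{DW}. Continuity of the dimension of related survivor sets in surface horseshoes is proved in \cite{CMM}.

The results closest to ours are one-dimensional. Extending work of Urba\'nski \cite{U}, Carminati and Tiozzo \cite{CT} found the exact local H\"older exponent of the dimension of the survivor set of $x\mapsto dx \bmod 1$ with a hole adjacent to $0$. Bandtlow and Rugh \cite{BR} proved that the entropy of an interval map with holes is H\"older continuous where it is positive. Their exponent is divided by the order of a pole, and their numerics suggest that this is necessary.

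We address both questions for Young towers and for Anosov diffeomorphisms. The symbolic model of the closed system is kept fixed, and the hole becomes an infinite list of forbidden words. The long words are handled by the cluster method of Goulden and Jackson \cite{GJ}, in the form given by Gessel \cite{G}. This requires only that surviving orbits near $\partial H$ be exponentially rare among all surviving orbits, so the hole need not be small. Related conditions on subshifts appear in work of Buzzi \cite{Bu} and Pavlov \cite{P}.

\section{Statement of Results}\label{results}

We write $N_\ve(\cdot)$ for the open $\ve$-neighborhood, $C$ for positive constants that may change from line to line, and $\asymp$ for equality up to such constants. A hole $H'$ is \emph{$\ve$-close} to $H$ if $H\triangle H'\subset N_\ve(\partial H)$. A family $\{H_t\}$ is \emph{Lipschitz} if $H_{t'}$ is $C|t-t'|$-close to $H_t$ for all $t\neq t'$.

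Our two theorems have the same conclusion. Let $\ho$ be a class of holes and $H\in\ho$. We say that the escape rate is \emph{$\kappa$-regular at $H$} if there are integers $m,m_*\ge1$ such that the following hold for every $\kappa'\in(0,\kappa)$.
\begin{enumerate}
\item[{\bf (E1)}] $\rho(H)$ exists, and $\nu(M^n)\asymp n^{m-1}e^{n\rho(H)}$.
\item[{\bf (E2)}] If $\ve$ is small and $H'$ is any hole $\ve$-close to $H$, then $\underline\rho(H')$ and $\overline\rho(H')$ are within $C\ve^{\kappa'/m}$ of $\rho(H)$.
\item[{\bf (E3)}] Along any Lipschitz family in $\ho$ with $H_{t_0}=H$, the function $t\mapsto\rho(H_t)$ is defined and H\"older continuous with exponent $\kappa'/m_*$ on a neighborhood of $t_0$.
\end{enumerate}

\bigskip\noindent{\bf A. Systems Admitting Young Towers}\medskip

We first list the properties of a tower that we use. Let $\A$ be a countable alphabet and $R:\A\to\{1,2,\dots\}$. Let $(X,\sigma)$ be the two-sided full shift on $\A$ or, if $\A$ is finite, an irreducible topological Markov chain. Let $X^+$ be its one-sided version. A word $w$ has $\#w$ letters and \emph{length} $|w|=\sum_i R(w_i)$. Its cylinder, starting at coordinate $0$, is $[w]$. For $x,y\in X^+$, let $\operatorname{sep}(x,y)$ be the length of their longest common prefix.

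Let $F$ be the tower map on $\Delta=\{(x,\ell):x\in X,\ 0\le\ell<R(x_0)\}$. An orbit of $F$ cuts the time axis into consecutive blocks, one for each letter. A \emph{cell of generation $k\ge0$} is a nonempty subset of $\Delta$ defined by prescribing the letters and positions of the blocks that meet $[-k,k]$. These letters form the \emph{word} of the cell.

We say that $(f,\nu)$ has a \emph{tower model} with rates $\vartheta\in(0,\infty]$ and $\chi>0$ if the following hold.
\begin{enumerate}
\item[{\bf (T1)}] There are $\phi:X^+\to\mathbb R$ and $\beta<1$ with $|\phi(\alpha x)-\phi(\alpha y)|\le C\beta^{\operatorname{sep}(x,y)}$ for $\alpha\in\A$. Put $g_w(x)=\exp\sum_{i<\#w}\phi(\sigma^i(wx))$ if $wx\in X^+$, and $g_w(x)=0$ otherwise. Put $p(w)=\sup g_w$. There is a $\sigma$-invariant probability $\nu_0$ with $\nu_0[w]\asymp p(w)$.
\item[{\bf (T2)}] $\sum_{\alpha\in\A}p(\alpha)e^{\tau R(\alpha)}<\infty$ for all $\tau<\vartheta$.
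\item[{\bf (T3)}] There is a measurable map $\pi:\Delta\to M$, defined almost everywhere, with $\pi F=f\pi$. It sends the normalized lift of $\nu_0$ to $\nu$, and $\operatorname{diam}\pi Q\le Ce^{-\chi k}$ for all cells $Q$ of generation $k$.
\end{enumerate}
Every Young tower with exponential tails \cite{Y} gives such a model for its SRB measure (Section~\ref{young}). A Markov partition gives one with $R\equiv1$ and $\vartheta=\infty$. Mixing is not assumed.

Let $\ho(a,A)$ be the class of holes with $\nu(N_\ve(\partial H))\le A\ve^a$ for all $\ve>0$.

\begin{theorem}{\bf (Regularity of the Escape Rate)}\label{thm:tower}
Suppose that $(f,\nu)$ has a tower model. Let $H\in\ho(a,A)$, and assume that $\gamma=-\overline\rho(H)$ satisfies
\begin{equation}\label{range}
\gamma<\min\{\vartheta,\ a\chi/2\}.
\end{equation}
Then the escape rate is $\kappa$-regular at $H$ in $\ho(a,A)$, where
\begin{equation}\label{kappa}
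\kappa=\min\Big\{a-\frac{2\gamma}{\chi},\ \Big(a-\frac\gamma\chi\Big)\Big(1-\frac\gamma\vartheta\Big)\Big\}.
\end{equation}
Moreover, $\gamma\to0$ as $\nu(H)\to0$, uniformly in $\ho(a,A)$, and $m=m_*=1$ when $\nu(H)$ is small enough.
\end{theorem}

\begin{remark}
This contains the assertion of \cite[Theorem 1]{DW} about escape rates. The Lipschitz property is the form in which their assumption on the family enters their proof. Their condition (H.2), which they use with uniform constants, keeps level $\ell$ of a tower at distance at least $\delta\xi_1^{-\ell}$ from $\partial H_t$. Their condition (U) bounds the measure of that level by $C\theta^\ell$. Hence $H_t\in\ho(a,A)$ with $a=\log(1/\theta)/\log\xi_1$, and (E3) at $t_0=0$ gives every exponent below $a$. The exponents obtained in \cite{DW} are below $\log(\beta/\beta_0)/\log\xi_1$, where $\theta<\beta_0<\beta<1$ are parameters of their norms.
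\end{remark}

The finite horizon Lorentz gas has a Young tower with exponential tails \cite{Y} and a bounded invariant density. Taking $a=1$ gives the following.

\begin{corollary}
For the collision map of a finite horizon periodic Lorentz gas, let $\{H_t\}$ be a Lipschitz family whose boundaries consist of boundedly many curves of bounded length. If $\nu(H_{t_0})$ is small, then $\rho(H_t)$ is H\"older continuous near $t_0$ with every exponent below $1-C|\rho(H_{t_0})|$. Here $C$ depends only on the table.
\end{corollary}

The next result shows that neither \eqref{range} nor \eqref{kappa} can be improved under (T1)--(T3). Its examples are symbolic systems embedded in Euclidean space. Smooth examples follow in part B.

\begin{proposition}\label{prop:sharp1}
Let $\chi>\log3$, $a>0$ and $\vartheta\in(0,\infty]$.
\begin{enumerate}
\item[(a)] For every $\gamma>0$ satisfying \eqref{range}, there are a system and a hole with these parameters and $m=1$ for which (E2) fails for every exponent greater than \eqref{kappa}.
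\item[(b)] For every $\gamma>a\chi/2$, there is an example in which the escape rate is discontinuous at $H$. For $\gamma=\vartheta<\infty$, there is one in which it does not exist.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not study quasi-invariant measures, which are the other subject of \cite[Theorem 1]{DW}. Their H\"older dependence is stated there in the norm dual to $C^0$, and in that norm it cannot hold for invertible $f$. Indeed, such a measure is carried by $\bigcap_nf^nM^n$. It is therefore singular to the SRB measure as soon as the hole has positive SRB measure.
\end{remark}

\bigskip\noindent{\bf B. Holes of Any Size for Anosov Diffeomorphisms}\medskip

Let $f$ be a transitive $C^{1+\epsilon}$ Anosov diffeomorphism of a compact manifold. The reference measure is now the volume $\mu$. Let $\mathcal T(A)$ be the class of holes with $\partial H\subset\Gamma^u\cup\Gamma^s$, where
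\[
\mu_{W^u}(N_\ve(\Gamma^u))\le A\ve,\qquad \mu_{W^s}(N_\ve(\Gamma^s))\le A\ve
\]
for all $\ve>0$ and all local unstable and stable manifolds $W^u,W^s$. Here $\mu_W$ is volume on $W$.

Every hole whose boundary lies in finitely many compact $C^1$ hypersurfaces belongs to some $\mathcal T(A)$. Indeed, a hyperplane cannot contain both $E^u$ and $E^s$, so a hypersurface is locally transverse to one of the two foliations.

Let $\Omega=\Omega(H)$ be the set of points whose full orbit avoids the interior of $H$, and assume $\Omega\neq\emptyset$. Let $\I$ be the set of ergodic invariant probabilities on $\Omega$. For $\eta\in\I$, let $\lambda^u(\eta)$ be the smallest positive Lyapunov exponent and $\Lambda^u(\eta)$ the sum of the positive exponents. Define $\lambda^s,\Lambda^s>0$ in the same way for $f^{-1}$. Put
\[
\pa_\I=\sup_{\eta\in\I}\big(h(\eta)-\Lambda^u(\eta)\big),
\]
and call the maximizers \emph{equilibrium states}. As in \cite{DW}, $\pa_\G$ is the supremum over those $\eta$ whose typical orbits approach $H$ at most subexponentially fast. For open $H$, \cite[Theorem 2]{DW} gives $\pa_\G\le\underline\rho\le\overline\rho\le\pa_\I$.

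\begin{theorem}\label{thm:anosov}
Let $H\in\mathcal T(A)$, and suppose that
\[
\kappa(H):=\inf_{\eta\in\I}\min\Big\{1+\frac{\pa_\I}{\lambda^u(\eta)},\ 1+\frac{\pa_\I+\Lambda^u(\eta)-\Lambda^s(\eta)}{\lambda^s(\eta)}\Big\}>0 .
\]
Then $\rho(H)=\pa_\G=\pa_\I$, and the escape rate is $\kappa(H)$-regular at $H$ in $\mathcal T(A)$. If $f$ preserves volume or $\dim M=2$, then $m=m_*=1$ when $\mu(H)$ is small enough.
\end{theorem}

If $f$ preserves volume, then $\kappa(H)=1-|\pa_\I|/\lambda_{\min}$, where $\lambda_{\min}$ is the infimum of the moduli of the Lyapunov exponents on $\Omega$. On surfaces the hypothesis has a simple meaning.

\begin{corollary}\label{cor:surface}
Let $\dim M=2$ and $H\in\mathcal T(A)$.
\begin{enumerate}
\item[(a)] $\kappa(H)>0$ if and only if every equilibrium state has positive entropy.
\item[(b)] If at least one equilibrium state has positive entropy, then $\rho(H)=\pa_\G=\pa_\I$. Moreover, $\underline\rho(H')$ and $\overline\rho(H')$ tend to $\rho(H)$ as $\ve\to0$, uniformly over the holes $H'$ that are $\ve$-close to $H$.
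\end{enumerate}
\end{corollary}

Thus on a surface, jumps like those found in \cite{DW} occur only when all equilibrium states have zero entropy.

\begin{proposition}\label{prop:sharp2}
Let $f$ be an automorphism of $\mathbb T^2$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$.
\begin{enumerate}
\item[(a)] Let $H_t$ be the projection of the square $(-t,t)^2$, taken in eigencoordinates. On an interval $(0,t_*)$, the function $\kappa(H_t)=1+\rho(H_t)/\log\lambda$ decreases continuously from $1$ to $0$. If $\rho$ is not locally constant at $t\in(0,t_*)$, then on no neighborhood of $t$ is it H\"older continuous with an exponent greater than $\kappa(H_t)$.
\item[(b)] For every $m\ge1$, there are a power of $f$ and a hole bounded by finitely many segments such that (E1) holds with this $m$, and (E2) fails for every exponent greater than $\kappa(H)/m>0$.
\item[(c)] There is a hole bounded by three $C^1$ arcs with $\kappa(H)=0$ and $\underline\rho(H)<\overline\rho(H)$.
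\end{enumerate}
\end{proposition}

For small squares, the local H\"older exponent is therefore exactly $1-|\rho|/\log\lambda$ wherever $\rho$ is not locally constant. We do not decide whether the endpoint $\kappa'=\kappa$ is allowed in (E2), and we do not compute $m_*$ for large holes.

\section{Counting Surviving Words}\label{words}

Throughout this section we fix a tower model.

\subsection{Perturbation of a language}

A \emph{factor} of a word is a subword of consecutive letters. A \emph{list} $\F$ is a set of nonempty words. Its \emph{language} $\W(\F)$ consists of all words, including the empty one, with no factor in $\F$. Inadmissible words are allowed and have weight $p(w)=0$. For a set $\E$ of words, put
\[
Z_n(\E)=\sum_{w\in\E,\,|w|=n}p(w),\qquad Z(\E,r)=\sum_{n\ge0} Z_n(\E)r^n,
\]
and let $r(\E)$ be the radius of convergence. By (T1), the set of all words has radius $1$. Also $p(uv)\le p(u)p(v)$, and
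\begin{equation}\label{distortion}
|\log g_w(x)-\log g_w(y)|\le C\beta^{\operatorname{sep}(x,y)}\qquad\text{if } wx,wy\in X^+.
\end{equation}
A language of radius $r$ has \emph{order $m$} if $Z_n\le Cn^{m-1}r^{-n}$ for all $n\ge1$, and $Z_n\ge C^{-1}n^{m-1}r^{-n}$ on an infinite set of $n$ with bounded gaps.

Call a word \emph{covered} by $\F$ if each of its letters lies in an occurrence of a word of $\F$. The next lemma is known; see \cite[Theorem 1.1]{G}. We include a short proof.

\begin{lemma}\label{lem:inverse}
Let $\sum_wc_w\,w$ be the inverse of the noncommutative formal series $\sum_{w\in\W(\F)}w$. Then $|c_w|\le1$. If $\#w\ge2$ and $c_w\ne0$, then $w$ is covered by $\F$.
\end{lemma}

\begin{proof}
For $w=w_1\cdots w_n$, put $y_i=\sum_{j=0}^ic_{w_1\cdots w_j}$, so that $y_{-1}=0$ and $y_0=1$. For $i\ge1$, let $b(i)\in[0,i]$ be least such that $w_{b(i)+1}\cdots w_i\in\W(\F)$. The equation defining the inverse reads $y_i=y_{b(i)-1}$. Hence every $y_i$ is $0$ or $1$, and $|c_w|=|y_n-y_{n-1}|\le1$.

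Suppose that for some $1\le j<n$, no occurrence of a word of $\F$ contains both positions $j$ and $j+1$. For $i>j$ we then have either $b(i)>j$ or $b(i)=b(j)$. Induction gives $y_i=y_j$ for all $i\ge j$, so $c_w=0$.
\end{proof}

Fix a list $\F_*$ of words with at most $N_*$ letters, where $N_*\ge1$, and put $\W_*=\W(\F_*)$. Fix numbers $s,S,\zeta$ with
\begin{equation}\label{parameters}
\beta S\le s<S<e^\vartheta,\qquad Z_*:=Z(\W_*,s)<\infty,\qquad 0<\zeta<\tfrac12 .
\end{equation}
For a further list $\F$, write $\|\F\|=Z(\F\cap\W_*,S)$, $\W_\F=\W(\F_*\cup\F)$ and $r_\F=r(\W_\F)$.

\begin{proposition}\label{prop:perturb}
Suppose that $Z_*\|\F\|\le1/4$ and $r_\F<s^{1-\zeta}S^\zeta$. Then $\W_\F$ has some order $m$. There are $m_*,C,\delta_0>0$ such that every list $\F'$ with $\delta=\|\F\triangle\F'\|\le\delta_0$ has the following properties.
\begin{enumerate}
\item[(a)] $|r_{\F'}-r_\F|\le C\delta^{(1-2\zeta)/m}$, $r_{\F'}<S$, and $\W_{\F'}$ has some order.
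\item[(b)] $Z(\W_{\F'},r)\le C(r_{\F'}-r)^{-m_*}$ for $0\le r<r_{\F'}$.
\end{enumerate}
If $\F_*=\F=\emptyset$, then $m_*=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Transfer operators.}
We work in the Banach space of functions $h$ on $X^+$ with finite norm $\sup|h|+\sup|h(x)-h(y)|\beta^{-\operatorname{sep}(x,y)}$. The second supremum is over distinct $x,y$ with the same first $N_*$ letters.

Put $L_wh(x)=g_w(x)h(wx)$, unless some occurrence in $wx$ of a word of $\F_*$ begins inside $w$. In that case put $L_wh(x)=0$. Then $L_{uv}=L_vL_u$, and $L_w=0$ for $w\notin\W_*$. By \eqref{distortion}, $\|L_w\|\le Cp(w)$. If $\#w\ge N_*$ and $x_w\in[w]$, the same estimate shows that $L_w$ is within $Cp(w)\beta^{|w|}$ of the rank one operator $h\mapsto h(x_w)L_w1$.

Let $T(z)=\sum_{w\in\W(\F)}z^{|w|}L_w=\sum_nT_nz^n$. If an admissible $w\in\W_\F$ is written as $uv$ with $\#v=N_*$, then $p(w)\le Cp(v)L_u1(x_v)$. Consequently
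\begin{equation}\label{compare}
C^{-1}\|T_n\|\le Z_n(\W_\F)\le C\sum_{\#v\le N_*,\,|v|\le n}p(v)\|T_{n-|v|}\|,\qquad Z(\W_\F,r)\le C\|T(r)\|,
\end{equation}
the last for $0\le r<\min\{r_\F,S\}$. The constants do not depend on $\F$. By (T2), the radii of $T$ and $\W_\F$ agree if either is less than $S$.

\smallskip\emph{Step 2: Meromorphic continuation.}
In this step we assume only $Z_*\|\F\|\le1/2$. With $c_w$ as in Lemma~\ref{lem:inverse}, put $D(z)=\sum_wc_wz^{|w|}L_w$. Then $D(z)=T(z)^{-1}$ for $|z|<1$. Let $r_1=\sqrt{sS}$.

In a minimal cover of a word $w$ by occurrences, ordered from left to right, the odd-numbered occurrences are disjoint, and so are the even-numbered ones. Hence a nonempty covered word $w\in\W_*$ can be written as $u_0v_1u_1\cdots v_ju_j$ with $u_i\in\W_*$, $v_i\in\F\cap\W_*$ and $\sum|v_i|\ge|w|/2$. It follows that
\begin{equation}\label{covered}
\sum_{\emptyset\ne w\in\W_*\ \text{covered}}p(w)r_1^{|w|}\le\sum_{j\ge1}Z_*^{j+1}\|\F\|^j\le Z_* .
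\end{equation}
So $D$ is holomorphic on $|z|<r_1$.

Since $\beta S\le s$, the series $T(z)$ converges absolutely on this disc modulo compact operators, where it inverts $D(z)$. Thus $D(z)$ is Fredholm, and $D(0)=I$. A holomorphic Fredholm family on a connected domain that is invertible at one point has index zero and a meromorphic inverse \cite[Chapter XI]{GGK}. Hence $D^{-1}$ continues $T$ meromorphically to $|z|<r_1$.

Suppose $r_\F<r_1$. Let $m\ge1$ be the largest order of a pole on $|z|=r_\F$. By \eqref{compare}, $\|T(z)\|\le C\|T(|z|)\|$ for $|z|<r_\F$, so the point $r_\F$ is a pole of order $m$. Therefore
\[
r_\F^n\,n^{1-m}T_n=\sum_\omega\omega^n\Pi_\omega+o(1),
\]
where the sum is over finitely many $\omega$ of modulus one and $\Pi_1\ne0$. The average of this sum over any long block of consecutive $n$ is close to $\Pi_1$. With \eqref{compare}, this shows that $\W_\F$ has order $m$.

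\smallskip\emph{Step 3: Proof of (a).}
Primes denote objects built from $\F'$. Choose $\delta_0$ so that $Z_*\|\F\cup\F'\|\le1/2$, and let $\E=\{w\in\W_*:c_w\ne c'_w\}$. Every word of $\E$ has a factor in $\F\triangle\F'$, so $Z(\E,s)\le Z_*^2\delta$. It is also covered by $\F\cup\F'$, so $Z(\E,r_1)\le Z_*$. H\"older's inequality gives
\begin{equation}\label{Dclose}
\|D'(z)-D(z)\|\le C\delta^{1-2\zeta}\qquad\text{for }|z|\le s^{1-\zeta}S^\zeta .
\end{equation}

We may assume $\delta>0$. Put $\tau=K\delta^{(1-2\zeta)/m}$, with $K$ large and then $\delta_0$ small. On the disc $|z|\le r_\F-\tau$ and on the circle $|z-r_\F|=\tau$ we have $\|D^{-1}\|\le C\tau^{-m}$. By \eqref{Dclose}, $D'$ is invertible on both sets, with $\|D'^{-1}\|\le2C\tau^{-m}$. In particular $r_{\F'}\ge r_\F-\tau$.

If $D'^{-1}$ had no pole inside the circle, the maximum principle would give the same bound at $r_\F$. Then \eqref{Dclose} would make $D(r_\F)$ invertible, which is false. So $r_{\F'}\le r_\F+\tau<r_1$, and Step 2 applies to $\F'$.

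\smallskip\emph{Step 4: Proof of (b).}
Choose $\Pi$ of finite rank such that $D(r_\F)+\Pi$ is invertible. For small $\delta_0$, the operators $D'(z)+\Pi$ are uniformly invertible on a small closed disc $U$ about $r_\F$. Put
\[
d'(z)=\det\big(I-\Pi(D'(z)+\Pi)^{-1}\big),
\]
the determinant being taken on the range of $\Pi$. Cramer's rule gives $\|D'(z)^{-1}\|\le C/|d'(z)|$.

Let $m_*$ be the order of the zero of $d$ at $r_\F$, and shrink $U$ so that $d$ has no other zero. By \eqref{Dclose} and Rouch\'e's theorem, for small $\delta_0$ the function $d'$ has exactly $m_*$ zeros $z_i$ in $U$, all near $r_\F$. The minimum modulus principle gives $|d'(z)|\ge C^{-1}\prod_i|z-z_i|$ on $U$. Each $z_i$ is a pole of $T'$, so $|z_i|\ge r_{\F'}$. Now \eqref{compare} gives (b) for $r\in U$, and monotonicity gives it for smaller $r$.

Finally, suppose that both lists are empty. Then $r_\F=1$ and $D(z)=I-\sum_\alpha z^{R(\alpha)}L_\alpha$. By the Ruelle--Perron--Frobenius theorem \cite{AD,PP}, the kernel of $D(1)$ is spanned by a positive function $h$, and there is a positive measure $\ell$ with $\ell D(1)=0$ and $\ell(h)=1$. We may take $\Pi=\ell(\cdot)h$. The derivative of $d$ at $1$ is then $-\sum_\alpha R(\alpha)\ell(L_\alpha h)\ne0$, so $m_*=1$.
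\end{proof}

\subsection{From holes to languages}

Put $\ve_k=C_1e^{-\chi k}$, with $C_1$ so large that $\operatorname{diam}\pi Q<\ve_k$ for all cells of generation $k$. Such a cell is \emph{undecided} for $H$ if $\pi Q$ meets $N_{\ve_k}(\partial H)$. Otherwise $\pi Q$ lies in a connected ball that misses $\partial H$. We then call $Q$ \emph{inner} if $\pi Q\subset H$, and \emph{outer} if $\pi Q\cap H=\emptyset$. The same inclusion or disjointness holds for every hole $\ve_k$-close to $H$. Subcells of inner cells are inner, and subcells of outer cells are outer.

We use the following sets of words.
\begin{itemize}
\item $\F_k$ consists of the words of inner cells of generation $k$.
\item $\B_k=\B_k(H)$, for $k\ge1$, consists of the words of cells of generation $k$ whose parent, of generation $k-1$, is undecided. These cells project into $N_{C\ve_k}(\partial H)$.
\item $\W_k=\W(\F_0\cup\dots\cup\F_k)$, and $\W=\bigcap_k\W_k$. We put $r_H=r(\W)$.
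\item $\W_k^+$ is obtained from $\W_k$ by also forbidding the words of undecided cells of generation $k$.
\end{itemize}
The word of a cell contains the word of its parent. So for $k\ge1$ we may replace $\F_k$ by $\F_k\cap\B_k$ without changing these languages. We also have
\begin{equation}\label{usc}
Z(\W_N,s)<\infty\quad\text{for all large }N,\qquad\text{if } s<\min\{r_H,e^\vartheta\}.
\end{equation}
Indeed, for some $j$ the sum of $p(w)s^{|w|}$ over the $j$-letter words of $\W$ is less than $1$. By dominated convergence the same holds for $\W_N$ with $N$ large. Submultiplicativity then gives \eqref{usc}.

\begin{lemma}\label{lem:measure}
Let $H'$ be any hole.
\begin{enumerate}
\item[(a)] Suppose that every word of $\F$ is the word of a cell projecting into $H'$. Then for each $1\le r<e^\vartheta$ we have $\nu(M^n(H'))\le C\sum_{j\le n}Z_j(\W(\F))\,r^{j-n}$.
\item[(b)] Let $\E$ be a set of words of length $n>2L$. Suppose that $\pi F^i(x,0)\notin H'$ whenever $w\in\E$, $x\in[w]$ and $L\le i<n-L$. Then $\nu(M^{n-2L-1}(H'))\ge C^{-1}Z_n(\E)$.
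\end{enumerate}
\end{lemma}

\begin{proof}
For a surviving point, the blocks meeting $[0,n]$ spell either one letter of length greater than $n$, or a word $\alpha w\alpha'$ with $w\in\W(\F)$, $|w|\le n$ and $R(\alpha)+R(\alpha')>n-|w|$. There are at most $R(\alpha)$ positions for time $0$. Summing by means of (T2) gives (a). Part (b) follows from (T1) and the invariance of $\nu$, since the cylinders $[w]$, $w\in\E$, are disjoint.
\end{proof}

\subsection{A criterion for regularity}

Given a class $\ho$, consider the following condition on a hole $H$.
\begin{enumerate}
\item[{\bf (G$_\kappa$)}] We have $r_H<e^\vartheta$, and there are $N$, $C$ and $S>r_H$ such that
\[
Z(\B_k(H')\cap\W_N,S)\le C\ve_k^\kappa\qquad\text{for all }k\ge1\text{ and }H'\in\ho .
\]
\end{enumerate}
Here $\W_N$ is built from $H$. The bound persists when $N$ increases or $S$ decreases.

\begin{proposition}\label{prop:criterion}
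\begin{enumerate}
\item[(a)] If $H\in\ho$ satisfies {\rm(G$_{\kappa'}$)} for all $\kappa'\in(0,\kappa)$, then the escape rate is $\kappa$-regular at $H$. Also $\rho(H)=-\log r_H$ and $r(\W_k^+)\to r_H$.
\item[(b)] Suppose that the empty hole satisfies {\rm(G$_{\kappa_0}$)} for some $\kappa_0>0$. Then $r_H\to1$ as $\nu(H)\to0$, uniformly in $\ho$, and $m=m_*=1$ in (a) when $\nu(H)$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\kappa'<\kappa$ and $\zeta\in(0,\frac12)$. Take $S$ in (G$_{\kappa'}$) with $S<\min\{e^\vartheta,r_H/\beta\}$. Then take $s\in[\beta S,r_H)$ with $r_H<s^{1-\zeta}S^\zeta$. Put
\[
\F_*=\bigcup_{k\le N}\F_k,\qquad \F=\bigcup_{k>N}(\F_k\cap\B_k),\qquad N_*=2N+1 .
\]
By \eqref{usc}, $Z_*=Z(\W_N,s)$ is finite and nonincreasing for large $N$, while $\|\F\|\le C\ve_N^{\kappa'}$. So for large $N$, Proposition~\ref{prop:perturb} applies with $\W_\F=\W$. The order $m$ of $\W$ does not depend on these choices.

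\smallskip\emph{Proof of (E1).}
The upper bound $\nu(M^n)\le Cn^{m-1}r_H^{-n}$ follows from Lemma~\ref{lem:measure}(a) with $r=S$.

For the lower bound, let $\E$ consist of the words of $\W$ of length $n$ with no prefix or suffix in $\bigcup_{k\ge L}\B_k$. The discarded words have total weight at most
\[
2\sum_{k\ge L}\ \sum_{v\in\B_k\cap\W,\,|v|\le n}p(v)Z_{n-|v|}(\W)\le C\ve_L^{\kappa'}n^{m-1}r_H^{-n}.
\]
Let $w\in\E$, $x\in[w]$ and $L\le i<n-L$. Consider the cell of generation $\min\{i,n-1-i\}$ containing $F^i(x,0)$. Its word is a prefix or a suffix of $w$. Thus the cell is neither inner nor undecided, so it is outer. For a large fixed $L$, Lemma~\ref{lem:measure}(b) gives the lower bound on a set of $n$ with bounded gaps. Since $\nu(M^n)$ is monotone, the bound holds for all $n$.

\smallskip\emph{Proof of (E2).}
The languages $\W_k$ and $\W_k^+$ come from lists $\F'$ with $\|\F\triangle\F'\|\le C\ve_k^{\kappa'}$. For large $k$, both therefore have an order, and their radii are within $C\ve_k^{(1-2\zeta)\kappa'/m}$ of $r_H$. If $H'$ is $\ve_k$-close to $H$, then Lemma~\ref{lem:measure} with $L=k$ gives
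\begin{equation}\label{sandwich}
-\log r(\W_k^+)\le\underline\rho(H')\le\overline\rho(H')\le-\log r(\W_k).
\end{equation}
As $\kappa'$ and $\zeta$ were arbitrary, (E2) follows.

\smallskip\emph{Proof of (E3).}
Keep one choice of the parameters above, and let $m_*$ be given by Proposition~\ref{prop:perturb}. Fix a large $j$. Consider only $t,t'$ so near $t_0$ that $H_t$ and $H_{t'}$ are $\ve_j$-close to $H$. Suppose that $H_{t'}$ is $\ve_k$-close to $H_t$, where $k>j$.

Obtain $\V$ from $\W_j$ by forbidding the words of the inner cells for $H_t$ of generations $j,\dots,k$. Obtain $\V^+$ from $\V$ by forbidding the set $\mathcal U$ of words of undecided cells for $H_t$ of generation $k$. An inner cell for $H_t$ of generation $j$ is not outer for $H$. Hence both languages arise from $\W_j$ by forbidding a subset of
\begin{equation}\label{extra}
\B_j(H)\cup\bigcup_{i>j}\B_i(H_t).
\end{equation}
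They thus come from lists with $\|\F\triangle\F'\|\le C\ve_j^{\kappa'}\le\delta_0$. In particular, their radii tend to $r_H$ as $j\to\infty$, uniformly in $t$ and $k$. As in \eqref{sandwich}, the values of $\underline\rho$ and $\overline\rho$ at both $H_t$ and $H_{t'}$ lie between $-\log r(\V^+)$ and $-\log r(\V)$.

Let $\kappa''\in(0,\kappa)$. For $j$ large, (G$_{\kappa''}$) gives $Z(\mathcal U\cap\V,r)\le C\ve_k^{\kappa''}$ for $r\le r(\V^+)$. Cut a word of $\V$ along a maximal disjoint family of occurrences of words of $\mathcal U$. The remaining pieces lie in $\V^+$, so
\[
Z(\V,r)\le\sum_{i\ge0}Z(\V^+,r)^{i+1}\big(C\ve_k^{\kappa''}\big)^i .
\]
By Proposition~\ref{prop:perturb}(b), this converges once $r(\V^+)-r\ge C\ve_k^{\kappa''/m_*}$. Hence $r(\V^+)-r(\V)\le C\ve_k^{\kappa''/m_*}$. Taking $t'=t$ and $k\to\infty$ shows that $\rho(H_t)$ exists. Taking $\ve_k\asymp|t-t'|$ gives (E3).

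\smallskip\emph{Proof of (b).}
Apply Proposition~\ref{prop:perturb} with both lists empty. Take $S>1$ from (G$_{\kappa_0}$) for the empty hole, and choose $s,\zeta$ as above. Then $\sum_{k\ge k_0}Z(\B_k(H'),S)$ is small for large $k_0$, uniformly in $H'\in\ho$.

The word of an inner cell of generation less than $k_0$ has at most $2k_0$ letters and weight at most $C\nu(H)$. By dominated convergence, $Z(\bigcup_{k<k_0}\F_k,S)\to0$ as $\nu(H)\to0$. So $\W$ is defined by a list of arbitrarily small norm when $\nu(H)$ is small. By \eqref{extra}, the same is true of $\V^+$ when $j\ge k_0$. Proposition~\ref{prop:perturb} now gives $r_H\to1$, and it gives the bound (b) of that proposition with exponent $1$ for both $\W$ and $\V^+$. Hence $m=m_*=1$.
\end{proof}

\section{Proofs of Anosov Results}\label{anosov}

\subsection{Proof of Theorem~\ref{thm:anosov}}

We use standard facts about Markov partitions and Gibbs measures \cite{Bo,PP}. A Markov partition of small diameter gives a continuous, boundedly finite-to-one coding $\pi:X\to M$, with $R\equiv1$. Take $\chi$ strictly smaller than a uniform hyperbolicity rate of $f$.

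For the sake of Corollary~\ref{cor:surface}, we allow any H\"older potential $\psi$ on $M$, normalized to have pressure zero. Its equilibrium measure has a tower model with $p(w)\asymp\exp S_{|w|}\psi$ on $\pi[w]$, where $S_n$ denotes a Birkhoff sum.

For a language $\V$, let $X_\V\subset X$ consist of the sequences whose factors all lie in $\V$. Then $-\log r(\V)$ is the topological pressure $P(\pi X_\V,\psi)$. Words that do not extend to $X_\V$ do not affect the growth rate, by compactness and submultiplicativity. A sequence lies in some inner cell exactly when it projects into the interior of $H$. Hence $X_\W=\pi^{-1}\Omega$, and
\[
-\log r_H=P:=P(\Omega,\psi).
\]
Define
\[
\kappa_\psi=\inf_{\eta\in\I}\ \min_{*\in\{u,s\}}\Big(1+\frac{P-\int\psi\,d\eta-\Lambda^*(\eta)}{\lambda^*(\eta)}\Big).
\]
Ruelle's inequality, applied to an equilibrium measure of $\psi$ on $\Omega$, shows that $\kappa_\psi\le1$.

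\begin{lemma}\label{lem:gap-anosov}
For $0<\kappa<\kappa_\psi$, the hole $H$ satisfies {\rm(G$_\kappa$)} for the class $\mathcal T(A)$.
\end{lemma}

\begin{proof}
Fix $b\in(\kappa,\kappa_\psi)$. Let $J^u$ be the unstable Jacobian, and put $\varphi=\psi+\log J^u-P$. The sequence
\[
S_n\varphi+(1-b)\log\|(Df^n|E^u)^{-1}\|
\]
is subadditive. Its growth rate for $\eta\in\I$ is at most $-(\kappa_\psi-b)\lambda^u(\eta)$, which is uniformly negative. For a continuous subadditive sequence on a compact invariant set, the growth rate of the maximum is the supremum of the growth rates of ergodic measures \cite{S}. So for a large $q$, the H\"older function $g=\frac1q\log\|(Df^q|E^u)^{-1}\|$ satisfies $\frac1qS_q\varphi+(1-b)g<0$ on a neighborhood $V$ of $\Omega$. We also have $g\le-\chi$ and $\|(Df^n|E^u)^{-1}\|\le Ce^{S_ng}$ on $M$.

By compactness, for large $N$ every sequence with $x_{-N}\cdots x_N\in\W_N$ projects into $V$. Summing along orbits gives
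\begin{equation}\label{birkhoff}
S_n\varphi+(1-b)S_ng\le C\quad\text{on }\pi[v],\qquad\text{for }v\in\W_N,\ |v|=n .
\end{equation}
This persists when $N$ increases.

Let $H'\in\mathcal T(A)$. Each cell counted in $\B_k(H')$ projects into $N_{C\ve_k}(\Gamma^u)$ or into $N_{C\ve_k}(\Gamma^s)$. Replacing $f$ by $f^{-1}$ exchanges the two cases and preserves $\kappa_\psi$, so we treat the first. Write the word of such a cell as $uv\in\W_N$, where $|u|=k$ and $v=x_0\cdots x_k$.

Fix $u$ and $x_0$, and extend $ux_0$ to one infinite past. The sequences with this past project onto an unstable slice $W$ of a Markov rectangle. For a prefix $v'$ of $v$ of length $n\ge1$, let $W(v')$ be the part of $W$ coded by $v'$. The set $f^{n-1}W(v')$ is a full unstable slice. By bounded distortion, for any $x\in W(v')$,
\[
\mu_W(W(v'))\asymp e^{-S_n\log J^u(x)},\qquad \operatorname{diam}W(v')\le Ce^{S_ng(x)} .
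\]
Take the shortest prefix $v'$ with $\sup_{\pi[v']}S_ng\le-\chi k$. It exists because $g\le-\chi$, and it satisfies $e^{S_ng}\asymp\ve_k$ on $\pi[v']$. By \eqref{birkhoff},
\[
p(v')\,r_H^{|v'|}\le C\ve_k^{b-1}\mu_W(W(v')).
\]
The set $W(v')$ meets the projection of the cell, so it lies in $N_{C\ve_k}(\Gamma^u)$. None of the words $v'$ so obtained is a prefix of another, so the sets $W(v')$ have bounded overlap. Therefore $\sum_{v'}p(v')r_H^{|v'|}\le C\ve_k^b$.

Now sum over $x_0$, over $u$, and over the part of $v$ that follows $v'$. For $s<r_H<S$ we obtain
\[
Z(\B_k(H')\cap\W_N,S)\le C(S/s)^{2k+1}Z(\W_N,s)^2\,\ve_k^b .
\]
Choose $S/s$ close to $1$, and then choose $N$ by \eqref{usc}.
\end{proof}

Now take $\psi=-\log J^u$. Then $P=\pa_\I$ and $\kappa_\psi=\kappa(H)$. By the volume lemma, $\mu(\pi[w])\asymp p(w)$. The sets $\pi[w]$ with $|w|=n$ cover $M$ with bounded overlap, and $f^L$ changes volume by a factor depending only on $L$. So Lemma~\ref{lem:measure} holds for $\mu$, with a constant in (b) that depends on $L$. That lemma is only applied with $L$ fixed, so Proposition~\ref{prop:criterion}(a) holds for $\mu$ too.

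Together with Lemma~\ref{lem:gap-anosov}, this gives regularity and $\rho(H)=\pa_\I$. The compact invariant set $\Omega_k=\pi X_{\W_k^+}$ lies at distance at least $\ve_k$ from $H$. Hence $\pa_\G\ge-\log r(\W_k^+)\to\pa_\I$.

If $f$ preserves volume or $\dim M=2$, then $\kappa(\emptyset)>0$, and Proposition~\ref{prop:criterion}(b) applies. Smallness of the hole was used there only to control inner cells of generation less than $k_0$. There are no such cells when $\mu(H)$ is small. \qed

\subsection{Proof of Corollary~\ref{cor:surface}}

On a surface, $\Lambda^*=\lambda^*$, so
\begin{equation}\label{kappa2}
\kappa_\psi=\inf_{\eta\in\I}\frac{P(\Omega,\psi)-\int\psi\,d\eta}{\max\{\lambda^u(\eta),\lambda^s(\eta)\}} .
\end{equation}
This is positive if and only if $P(\Omega,\psi)>\max_\eta\int\psi\,d\eta$. For any continuous $\psi$, the last inequality says exactly that $\psi$ has no equilibrium measure of zero entropy on $\Omega$. This proves (a).

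For (b), let $\eta$ be an equilibrium state with $h(\eta)>0$. When entropy is upper semicontinuous, every ergodic measure is the unique equilibrium measure of some continuous function \cite{J}. Let $\psi_0$ be such a function for $\eta$ on $\Omega$, extended continuously to $M$. Then $P(\Omega,\psi_0)>\max_{\eta'\in\I}\int\psi_0\,d\eta'$. The same inequality holds for every H\"older $\psi$ uniformly close to $\psi_0$.

For such $\psi$, Lemma~\ref{lem:gap-anosov} and Proposition~\ref{prop:criterion} give $P(\Omega_k,\psi)\to P(\Omega,\psi)$. The sets $\Omega_k\subset\Omega$ do not depend on $\psi$, so also $P(\Omega_k,\psi_0)\to P(\Omega,\psi_0)$. Let $\eta_k$ be an ergodic equilibrium measure of $\psi_0$ on $\Omega_k$. Upper semicontinuity and uniqueness force $\eta_k\to\eta$ and $h(\eta_k)\to h(\eta)$. Thus $P(\Omega_k,-\log J^u)\to\pa_\I$, and $\pa_\G=\pa_\I$.

Since $R\equiv1$, submultiplicativity gives $Z_n(\V)\ge r(\V)^{-n}$ for every language $\V$. So \eqref{sandwich} holds for volume without any condition on $H$. Its left side tends to $\pa_\I$ by what we just proved, and its right side does so by \eqref{usc}. \qed

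\subsection{Proof of Proposition~\ref{prop:sharp2}}

Here $\pa_\I=h_{\rm top}(\Omega)-\log\lambda$ and $\kappa(H)=h_{\rm top}(\Omega)/\log\lambda$.

\medskip\noindent(a) Let $d(x)$ be the distance from $x$ to $0$ induced by the maximum norm in eigencoordinates. Then $H_t=\{d<t\}$ and $\partial H_t=\{d=t\}$. Put $h(t)=h_{\rm top}(\Omega(H_t))$ and $t_*=\sup\{t:h(t)>0\}$.

By (E2) for the hole $\{0\}$, we have $h(t)\to\log\lambda$ as $t\to0$. By (E2) for $H_t$, the function $h$ is continuous wherever it is positive, so $h(t_*)=0$. Upper semicontinuity of entropy gives $h(t)\to0$ as $t\uparrow t_*$.

For the last assertion we compare the exponent with the dimension of the set where $\rho$ varies, as in \cite{CT}. Suppose that $\rho$ has exponent $b>\kappa(H_t)$ on a neighborhood $[t_1,t_2]$ of $t$. Shrink it so that $h(t_1)<b\log\lambda$, and put $E=d(\Omega(H_{t_1}))$. The survivor set, and hence $\rho$, is constant on every subinterval that misses $E$.

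Each $d(x)$ is the absolute value of an eigencoordinate of one of boundedly many lifts of $x$. A forward itinerary of length $n$ determines the unstable coordinates of these lifts to within $C\lambda^{-n}$. A backward itinerary does the same for the stable coordinates. So $E$ is covered by $e^{n(h(t_1)+o(1))}$ intervals of length $\lambda^{-n}$. Hence
\[
|\rho(H_{t_2})-\rho(H_{t_1})|\le Ce^{n(h(t_1)+o(1))}\lambda^{-bn}\to0 .
\]
By monotonicity, $\rho$ is constant on $[t_1,t_2]$.

\medskip\noindent(b) Take a small closed rectangle $Q$ with sides in the eigendirections. Replace $f$ by a high power, and $\lambda$ accordingly. Then $Q$ contains disjoint strips $Q_0,\dots,Q_{2m}$ of full stable length whose images cross $Q$ exactly in the unstable direction. Let $Q_w$ be the strip with itinerary $w$. Give the symbol $i\ge1$ the \emph{level} $\lceil i/2\rceil$.

Let $M\setminus H$ be the union of the stable segment with itinerary $0111\cdots$ and of the strips $Q_{ij}$ such that $i\ne0$ and either $j=0$ or $j$ has level at least that of $i$. The segment has zero area. Counting words with nondecreasing levels gives
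\[
\mu(M^n)\asymp n^{m-1}2^n\lambda^{-n},\qquad h_{\rm top}(\Omega)=\log2 .
\]

The hole $H'=H\setminus Q_{01^n}$ is $\ve$-close to $H$, with $\ve=C\lambda^{-n}$. Its survivor set contains all concatenations of words $01^nu_1\cdots u_m$, where $u_i$ is a nonempty word in the two symbols of level $i$. Its entropy is therefore at least $-\log z$, where $z\in(0,\frac12)$ solves
\[
z^{n+1}\Big(\frac{2z}{1-2z}\Big)^m=1 .
\]
This equation gives first $1-2z\le2^{-n/m}$, hence $z^n\asymp2^{-n}$, and then $1-2z\asymp2^{-n/m}$. By Theorem~\ref{thm:anosov}, $\rho(H')-\rho(H)\ge C^{-1}2^{-n/m}\asymp\ve^{\kappa(H)/m}$.

\medskip\noindent(c) Near $0$, write $f(x,y)=(\lambda x,y/\lambda)$. The function $G(y)=y^{3+\sin\log\log(1/y)}$, with $G(0)=0$, is increasing and $C^1$ on $[0,\delta]$. For small $\delta$, let
\[
M\setminus H=\{0\le y\le\delta,\ 0\le x\le G(y)\}.
\]
Then $\Omega=\{0\}$, so $\kappa(H)=0$. Moreover $\mu(M^n)=\lambda^{-n}\int_0^\delta G(\lambda^{-n}y)\,dy$, whence
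\[
\tfrac1n\log\mu(M^n)=-\big(4+\sin\log(n\log\lambda)\big)\log\lambda+o(1).
\]
Thus $\underline\rho=-5\log\lambda$ and $\overline\rho=-3\log\lambda$. \qed

\section{Proofs of Tower Results}\label{tower}

\subsection{From Young towers to tower models}\label{young}

Let $(\Lambda,R)$ satisfy conditions (P1)--(P5) of \cite{Y}, which are recalled in \cite[Section 3.1]{DW}. Suppose that the set $\{R>n\}$ has measure at most $Ce^{-\vartheta n}$ on unstable leaves. Let $e^{-\chi}$ be the contraction constant in (P3) and (P4).

The letters are the $s$-subsets $\Lambda_i$. Let $e^{-\phi}$ be the Jacobian of the quotient of $f^R$ along stable leaves. Let $\nu_0$ be the law of the itinerary in the natural extension of the SRB measure of $f^R$. The distortion bound in (T1) is \cite[Lemma 1]{Y}. The relation $\nu_0[w]\asymp p(w)$ holds because the invariant density of the quotient is bounded above and below. Condition (T2) is the tail bound.

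Two points of $\Lambda$ with a common itinerary $w$ have separation time at least $|w|$. By (P3), (P4)(a) and the product structure, their $j$th images are within $C(e^{-\chi j}+e^{-\chi(|w|-j)})$ of each other for $0\le j<|w|$. This defines $\pi$ almost everywhere and gives (T3).

\subsection{Proof of Theorem~\ref{thm:tower}}

The word of a cell may extend far beyond $[-k,k]$. This is the source of the second term in \eqref{kappa}.

\begin{lemma}\label{lem:gap-tower}
Suppose that $\gamma=\log r_H$ satisfies \eqref{range}, and define $\kappa$ by \eqref{kappa}. Then $H$ satisfies {\rm(G$_{\kappa'}$)} for the class $\ho(a,A)$ and every $\kappa'\in(0,\kappa)$.
\end{lemma}

\begin{proof}
Choose $\gamma_-<\gamma<\gamma_+<\tau<\vartheta$ and $\omega\in(\gamma_+/\tau,1)$, with $\gamma_\pm$ close to $\gamma$ and $\omega$ close to $\gamma/\vartheta$. By \eqref{usc}, choose $N$ with $Z(\W_N,e^{\gamma_-})<\infty$.

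Let $H'\in\ho(a,A)$. For $k\ge1$, let $U_k$ be the sum of $p(w)e^{\gamma_+|w|}$ over the cells of generation $k$ whose parent is undecided for $H'$ and whose word $w$ lies in $\W_N$. Put $U_0=1$. It suffices to bound $V_k=e^{\kappa'\chi k}U_k$, uniformly in $k$ and $H'$.

From the word of such a cell remove the first and last letters, or the only letter. Let $h$ be the total length removed. The remaining word $u$ occupies a time interval $J\subset(-k,k)$. Let $l$ be the largest positive integer with $[-l,l]\subset J$, and let $l=0$ if there is none. Then $l<k$ and $|u|\le k+l$. Let $U_k(l,h)$ be the corresponding part of $U_k$.

All these cells project into $N_{C\ve_k}(\partial H')$, so
\begin{equation}\label{first}
U_k(l,h)\le C\exp\big(-a\chi k+\gamma_+(k+l+h)\big).
\end{equation}
For a second bound, suppose first that $l\ge1$. The ancestor of generation $l$ is counted in $U_l$, and its word is a factor of $u$. The cell is determined by this ancestor, the two words of $\W_N$ that complete it to $u$, and the removed letters. If $l=0$, the cell is determined by $u$, the removed letters, and one of at most $h$ positions. In both cases (T2) gives
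\begin{equation}\label{second}
U_k(l,h)\le C\,U_l\exp\big(2(\gamma_+-\gamma_-)k-(\tau-\gamma_+)h\big).
\end{equation}

Take the geometric mean of \eqref{first} and \eqref{second} with weights $1-\omega$ and $\omega$. The coefficient of $h$ becomes $\gamma_+-\omega\tau<0$, so we can sum over $h$. This gives $V_k\le C\sum_{l<k}V_l^\omega e^{E(k,l)}$, where
\[
E(k,l)=\kappa'\chi(k-\omega l)-(1-\omega)\big((a\chi-\gamma_+)k-\gamma_+l\big)+2(\gamma_+-\gamma_-)k .
\]
This expression is linear in $l$. As $\gamma_\pm\to\gamma$ and $\omega\to\gamma/\vartheta$,
\[
\frac{E(k,0)}{\chi k}\to\kappa'-\Big(a-\frac\gamma\chi\Big)\Big(1-\frac\gamma\vartheta\Big),\qquad
\frac{E(k,k)}{\chi k}\to\Big(1-\frac\gamma\vartheta\Big)\Big(\kappa'-a+\frac{2\gamma}\chi\Big).
\]
Both limits are negative. So we may choose the parameters with $E(k,l)\le-k/C$ for $0\le l\le k$. Then $V_k\le C\max_{l<k}V_l^\omega$. Since $\omega<1$, the sequence $V_k$ is bounded.
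\end{proof}

Lemma~\ref{lem:measure}(a) gives $\min\{\log r_H,\vartheta\}\le-\overline\rho(H)$. Under the hypothesis of the theorem, it follows that $\log r_H\le-\overline\rho(H)$, so Lemma~\ref{lem:gap-tower} applies. Proposition~\ref{prop:criterion}(a) then shows that $\log r_H=-\rho(H)$, and that the escape rate is $\kappa$-regular at $H$.

Lemma~\ref{lem:gap-tower} also applies to the empty hole. By Proposition~\ref{prop:criterion}(b), $r_H\to1$ as $\nu(H)\to0$. So for small $\nu(H)$ the lemma applies to $H$, and the remaining assertions follow. \qed

\subsection{Proof of Proposition~\ref{prop:sharp1}}

Embed $\{0,1,2\}^{\mathbb Z}$ in the plane by
\[
\pi_0(\xi)=\Big(\sum_{i\ge0}\xi_ie^{-\chi i},\ \sum_{i\ge1}\xi_{-i}e^{-\chi i}\Big).
\]
Since $\chi>\log3$, two sequences that first differ at a position $\pm k$ have images at distance $\asymp e^{-\chi k}$. In each example, $f$ is the image of the shift under the embedding.

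\medskip\noindent(a) Let $\gamma<\vartheta_0<\infty$. Consider the following stationary Markov chain. From state $1$ or $2$ it moves to $2$ with probability $e^{-\vartheta_0}$. Otherwise, and always from state $0$, it moves to $0$ or $1$ with probabilities $q_0$ and $1-q_0$. Choose $q_0$ so that a nonzero state is followed by a nonzero state with probability $e^{-\gamma}$.

The sequence splits into independent blocks, each equal to $0$ or to $12^{n-1}$ for some $n\ge1$. The block $12^{n-1}$ has probability $q_n\asymp e^{-\vartheta_0n}$, and $\sum_{n\ge1}q_ne^{\gamma n}=1$. There are two cases.
\begin{itemize}
\item If $a\chi<\gamma+\vartheta$, put $\vartheta_0=a\chi-\gamma$ and $\chi'=\chi$. Use the three states as letters, and let $\pi=\pi_0$.
\item If $a\chi\ge\gamma+\vartheta$, put $\vartheta_0=\vartheta$ and $\chi'=\vartheta/(a-\gamma/\chi)\le\chi$. Use the blocks as letters, and let $\pi=(\pi_0,e^{-\chi'R(x_0)})$, with values in $\mathbb R^3$.
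\end{itemize}
In both cases we have a tower model with rates $\vartheta$ and $\chi$. Moreover $a=\gamma/\chi+\vartheta_0/\chi'$, and \eqref{kappa} equals $(\vartheta_0-\gamma)/\chi'$.

Let $\Gamma$ be the image under $\pi_0$ of the sequences with $\xi_0\xi_1\cdots=1222\cdots$ and no $0$ in the past. In the second case, give its points third coordinate $0$. Let $H$ be the union of $\Gamma$ and a half-space that contains the points with $\xi_0=0$ and strictly separates them from the others. Then $\nu(M^n)\asymp e^{-\gamma n}$ and $\nu(N_\ve(\partial H))\le C\ve^{\gamma/\chi+\vartheta_0/\chi'}=C\ve^a$.

Put $H'=H\cup N_\ve(\Gamma)$ and $n_\ve=\lceil\log(C/\ve)/\chi'\rceil$, with $C$ large. If an orbit avoids $H'$ until time $n$, then every block starting in $[n_\ve,n]$ is nonzero and shorter than $n_\ve$. For small $\ve$ it follows that $\overline\rho(H')\le-\gamma'$, where $\gamma'<\vartheta_0$ solves $\sum_{1\le n<n_\ve}q_ne^{\gamma'n}=1$. Finally,
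\[
\gamma'-\gamma\asymp e^{-(\vartheta_0-\gamma)n_\ve}\asymp\ve^\kappa .
\]

\medskip\noindent(b) Let $H_0$ be a half-plane that contains the points with $\xi_0\ne2$ and strictly separates them from the others.

For $\gamma>a\chi/2$, take independent symbols with probabilities satisfying $q_1+q_2=e^{-a\chi/2}$ and $q_2=e^{-\gamma}$. Let $K=\pi_0(\{1,2\}^{\mathbb Z})$ and $H=H_0\setminus K$. Then $\nu(N_\ve(\partial H))\le C\ve^a$ and $\rho(H)=-\gamma$. However, $\underline\rho(H\setminus N_\ve(K))\ge-a\chi/2$ for every $\ve>0$.

For $\gamma=\vartheta$, take independent blocks $12^{n-1}$ as letters, with $\pi=\pi_0$. Give them probabilities $\asymp e^{-\vartheta n}$ when $n$ is a factorial, and $\asymp e^{-2\vartheta n}$ otherwise. Then $\overline\rho(H_0)=-\vartheta$ and $\underline\rho(H_0)=-2\vartheta$. \qed

\end{document}
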